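\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\ii}{\mathbb{I}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\Ht}{H_{\mathrm{targ}}}
\newcommand{\Hc}{H_{\mathrm{clock}}}
\newcommand{\He}{H_{\mathrm{eff}}}

\begin{document}
\title{\textbf{Weak-coupling gadgets with exponential precision\\ and optimal dependence on the coupling strength}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao and Nagaj showed that a target Hamiltonian with $M$ terms can be reproduced up to absolute error $\epsilon$ by 2-body couplings of strength $J=O(\epsilon)$. Their bounds require about $M^4\epsilon^{-4}$ ancillas, and their route to $k$-body targets is exponential in $k$. We reproduce the entire spectrum of any sum of $M$ Pauli strings of weight at most $k$, with $O(1)$ coefficients, using 2-body couplings of any prescribed strength $J\le 1$ and only $\poly(M,k,\log\epsilon^{-1})\,J^{-3/2}$ ancillas. The cost of precision and of locality thus drops exponentially, and the exponent $3/2$ is optimal. At $J=\epsilon$ the overhead falls from $\epsilon^{-4}$ to $\epsilon^{-3/2}$, up to logarithms. A second, fully explicit construction has overhead $J^{-2}$, keeps the ancillas near $\ket{0\cdots0}$, and needs no larger power of $M$ than Cao and Nagaj. Both rest on a gadget in which a single excitation cancels many orders of its own error. The exponent $3/2$ comes from spin-squeezed mediators.
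\end{abstract}

\section{Introduction}

The interactions available in a laboratory involve two particles at a time and have limited strength. The Hamiltonians one would like to build often violate both restrictions. \emph{Perturbative gadgets} remove the first one: ancillas with a large excitation energy mediate the desired many-body terms. They were introduced to prove QMA-hardness of the 2-Local Hamiltonian problem \cite{KKR06}, refined in \cite{OT08,JF08,BDLT08,CBBK15}, and now underlie the theory of universal analogue simulators \cite{BH17,CMP18}. For spectral error $\epsilon$, they use couplings of strength $\poly(\epsilon^{-1})$.

Cao and Nagaj \cite{CN14} dealt with the second restriction. They replace each large field by couplings to a ferromagnetic \emph{core}, and each mediator by $R$ weakly coupled copies. For a 2-local target with $M$ terms and couplings $O(\epsilon)$, their analysis requires $R^d\gg\epsilon^{-2}$ and $R^{1-d}\gg M^3\epsilon^{-2}$ for some $d\in(0,1)$. This makes $MR\gg M^4\epsilon^{-4}$ ancillas. They single out the resulting blowup of the degree as an open problem, and they ask for a better treatment of $k$-body terms.

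To our knowledge, later general reductions that keep the full spectrum still cost $\poly(\epsilon^{-1})$, including the circuit-based simulators of \cite{AZ18,ZA21}. Obstructions are known for degree reduction at bounded strength \cite{AZ18} and for modular locality reduction at size-independent strength \cite{H23}. Two recent works obtain a polylogarithmic dependence on $\epsilon$ for different tasks. Harley and Christandl \cite{HC26} estimate observables of non-critical, geometrically local systems by running several simulators and extrapolating classically. Their strengths are polylogarithmic in the system size too, but no single simulator has the accurate spectrum. Braida, Cunningham and Roland \cite{BCR26} realize a polynomial of a Hamiltonian on an invariant subspace with a weighted sum of one-excitation chains, which raises the locality by two.

Our gadget uses one excitation that rests on a hub qubit. Occasionally it runs around a loop and applies one target term, one Pauli factor at a time. As there is only one excitation, the self-energy has no cross terms between different target terms. The remaining error is a scalar dependence on the energy, which we cancel by giving each term several loops with different resonance frequencies. A single ancilla excitation on a star also appears in spectral gap amplification \cite{SB13}. The cancellation is a static form of well-conditioned Richardson extrapolation \cite{LKW19,HC26}. To weaken the couplings we first use the core and the repeated mediators of \cite{CN14}. We then do better with squeezed mediators. That squeezing enhances couplings is known in quantum optics \cite{Q18,LGC18}, and the two-ensemble squeezed state we start from is studied in \cite{MKPC24}.

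Let us fix the definitions. The target is an $n$-qubit Hamiltonian
\[
\Ht=\sum_{j=1}^M\gamma_jP_j,\qquad \gamma_j>0,\qquad \Lambda=\sum_j\gamma_j ,
\]
where each $P_j$ is plus or minus a Pauli string of weight between $1$ and $k$. We allow any geometry and any $k\le n$. Qubit $a$ occurs in $p_a\ge1$ terms, and $p=\max_ap_a$. (Terms that \cite{CN14} sets aside as $H_{\rm else}$ are included in the sum.) A 2-local Hamiltonian has \emph{strength} $J$ if all its 1- and 2-body Pauli coefficients are at most $J$ in absolute value. Its \emph{degree} is the largest number of Pauli terms acting on one qubit. Following \cite{BH17}, we ask two things of a gadget Hamiltonian $\tilde H$ on the target qubits and $N$ ancillas.
\begin{itemize}
\item[(G1)] There is an isometry $U$ from $\mathbb C^{2^n}$ onto the span of the $2^n$ lowest eigenvectors of $\tilde H$ with $\norm{U^\dagger\tilde HU-\Ht}\le\epsilon$. All other eigenvalues are at least $2\Lambda$.
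\item[(G2)] $\norm{U-\ii\otimes\ket{\rm anc}}\le\eta$ for some fixed ancilla state $\ket{\rm anc}$.
\end{itemize}
By (G1), each of the $2^n$ lowest eigenvalues is within $\epsilon$ of the corresponding eigenvalue of $\Ht$, which is the guarantee of the main theorem of \cite{CN14}. Throughout, $0<J\le\Lambda$, $0<\epsilon\le\Lambda/2$ and $0<\eta\le1$.

\subsection{Summary}

Section~\ref{sec:tools} collects our tools, and Section~\ref{sec:clock} presents the single-excitation gadget. In Section~\ref{sec:weak} we build it from weak couplings.

\begin{theorem}[Exponential precision from weak couplings]\label{th:explicit}
There is a 2-local Hamiltonian of strength $J$ that satisfies (G1) with
\[
N\le Mp\,(\Lambda/J)^2\;\poly\big(k,\log(\Lambda/\epsilon)\big).
\]
At the cost of a further factor $n\,\poly(\eta^{-1})$, it also satisfies (G2) with $\ket{\rm anc}=\ket{0\cdots0}$. For fixed $k$, it can be computed in time polynomial in the input size, $\Lambda/J$, $\eta^{-1}$ and $\log(\Lambda/\epsilon)$.
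\end{theorem}

In Section~\ref{sec:squeeze} we lower the exponent by entangling the ancillas.

\begin{theorem}[Optimal dependence on the strength]\label{th:optimal}
There is a 2-local Hamiltonian of strength $J$ that satisfies (G1) and (G2) with
\[
N\le(\Lambda/J)^{3/2}\;\poly\big(M,k,\eta^{-1},\log(\Lambda/\epsilon)\big).
\]
\end{theorem}

The degree is $O(N+n)$, so it obeys the same bounds. Section~\ref{sec:lower} shows that neither exponent can be improved in its class.

\begin{theorem}[Lower bounds]\label{th:lower}
Let $\Ht=-\frac\Lambda2(X\otimes X+Z\otimes Z)$. A 2-local Hamiltonian of strength $J$ that satisfies (G1) and (G2) with $\epsilon\le\Lambda/10$ and $\eta\le1/10$ has degree at least $c\,(\Lambda/J)^{3/2}$, for an absolute constant $c>0$. If its ground state has on average $\nu$ qubits in the state $\ket1$, the degree is also at least $c\,(\Lambda/J)^2/(1+\nu)$.
\end{theorem}

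For this target, the gadget of Theorem~\ref{th:explicit} has $\nu=O(1)$. The inequality behind the first bound is essentially the single-site purity estimate that Kim and Kuwahara proved for fully connected models \cite{KK24}. We include a short proof for general graphs. What is new is that a gadget attains it.

In the setting of \cite{CN14}, with $\gamma_j,k=O(1)$ and $J=\epsilon$, the ancilla counts compare as follows, up to powers of $\log(M/\epsilon)$.
\begin{center}
\begin{tabular}{cccc}
Cao--Nagaj & Theorem~\ref{th:explicit} & Theorem~\ref{th:optimal} & lower bound\\ \hline
\rule{0pt}{2.6ex}$M^4\epsilon^{-4}$ & $pM^3\epsilon^{-2}\le M^4\epsilon^{-2}$ & $\poly(M)\,\epsilon^{-3/2}$ & $\epsilon^{-3/2}$
\end{tabular}
\end{center}
When $J$ is held fixed, exponentially small errors cost only polynomially many ancillas. For example, estimating the ground energy of an $O(1)$-local Hamiltonian to precision $2^{-\poly(n)}$ is PP-hard even when the spectral gap is promised to be at least $1/\poly(n)$ \cite{DGF20}. Rescaling so that the gap is $2$ and applying Theorem~\ref{th:explicit} gives the following.

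\begin{corollary}
This problem remains PP-hard for 2-local qubit Hamiltonians of strength $1$ and spectral gap at least $1$.
\end{corollary}

\subsection{Conclusions and Open Questions}

Precision is cheap, while weak couplings have a definite polynomial price. As long as the target qubits are physical qubits of the simulator, the degree must grow as $J^{-3/2}$, and this growth is enough. Equivalently, amplifying a Hamiltonian by a large factor with unit couplings costs the $3/2$ power of that factor.

Several limitations remain. The polynomial in $M$ in Theorem~\ref{th:optimal} has high degree. Its couplings come from a fixed-point theorem, and we do not claim that they can be computed in time $\poly(\log\epsilon^{-1})$. Can the merits of the two constructions be combined? Both need couplings tuned to an accuracy comparable with $\epsilon$ or better, and neither is geometrically local. Since the costs grow with $M$, we do not settle the question of \cite{BDLT08} on $\poly(k)$ overhead independent of the system size. Finally, we do not know whether encoding each target qubit in a large block can beat the exponent $3/2$.

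\section{Effective interactions from the self-energy}\label{sec:tools}

Until Section~\ref{sec:lower} we use units with $\Lambda=1$, so $\norm{\Ht}\le1$. The letters $c,C$ and the notation $O(\cdot)$ refer to absolute constants. We write $\sigma^-=\ket0\bra1$, $\sigma^+=\ket1\bra0$, and $\hat n$ for the number of qubits of a given set that are in $\ket1$.

Let $H$ be Hermitian, let $V$ be an isometry from $\mathbb C^{2^n}$ into its space, and let $\Pi_+=\ii-VV^\dagger$. With $H_+$ the compression of $H$ to the range of $\Pi_+$, the self-energy is
\[
\Sigma_-(z)=V^\dagger HV-V^\dagger H\Pi_+(H_+-z)^{-1}\Pi_+HV .
\]
The usual criterion \cite{KKR06} asks for $\Sigma_-(z)\approx\Ht$. It suffices that $\Sigma_-(z)-z$ be nearly a scalar multiple of $\Ht-z$.

\begin{claim}\label{cl:schur}
Suppose that
\begin{enumerate}
\item[(i)] (subspace condition) $H\ge\Delta'\Pi_+-\kappa$, where $\kappa\ge0$ and $\Delta'\ge4(\kappa+2)/\eta^2$;
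\item[(ii)] there is a scalar function $B$, analytic on $|z|\le3$ and at least $1$ on $[-3,3]$, such that $\norm{\Sigma_-(z)-z-B(z)(\Ht-z)}\le\epsilon'<\frac12$ for all complex $|z|\le3$.
\end{enumerate}
Then $H$ has exactly $2^n$ eigenvalues below $3$. There is an isometry $U$ onto their span with $\norm{U^\dagger HU-\Ht}\le6\epsilon'$ and $\norm{U-V}\le\eta$.
\end{claim}

\begin{proof}
By (i), $H_+\ge8$. For real $|z|\le3$, the number of eigenvalues of $H$ below $z$ therefore equals the number of negative eigenvalues of the Schur complement $\Sigma_-(z)-z$. By (ii), this matrix is positive definite at $z=-\frac32$ and negative definite for $\frac32\le z\le3$. So there are $2^n$ eigenvalues below $3$, all in $[-\frac32,\frac32]$.

Let $h$ and $S$ be the restrictions of $H$ and $V^\dagger$ to their span. Expand the error in (ii) as $\sum_m\mathsf E_mz^m$, where $\norm{\mathsf E_m}\le3^{-m}\epsilon'$ by Cauchy's estimate. An eigenvector $\psi$ with eigenvalue $z$ obeys $(\Sigma_-(z)-z)S\psi=0$. Hence
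\[
(\Ht S-Sh)B(h)=-\sum_m\mathsf E_mSh^m,\qquad\text{and so}\qquad\norm{\Ht S-Sh}\le2\epsilon' .
\]
It follows that $\norm{[S^\dagger S,h]}\le4\epsilon'$. By (i), $0\le\ii-S^\dagger S\le\eta^2/4$. The power series of $(1-x)^{-1/2}$ then gives $\norm{[(S^\dagger S)^{-1/2},h]}\le3.1\epsilon'$. Define $U^\dagger=S(S^\dagger S)^{-1/2}$. Then $\norm{\Ht U^\dagger-U^\dagger h}\le6\epsilon'$ and $\norm{U-V}\le\eta/2+\eta^2/4\le\eta$.
\end{proof}

We also use standard analytic perturbation theory \cite{Kato,BDL11}, in the following form. Let $H_0\ge0$ have kernel projector $\Pi_0$ and a gap bounded below by a constant. Let $W$ depend polynomially on complex parameters, with $w=\norm{W(H_0+1)^{-1}}$ below a small constant. The Neumann series for the resolvent of $H_0+W$ converges on the circle about $0$ whose radius is half the gap. The enclosed spectral projector $\Pi$ obeys $\norm{\Pi-\Pi_0}=O(w)$, and
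\begin{equation}\label{eq:heff}
(\Pi_0\Pi\Pi_0)^{-1/2}\,\Pi_0(H_0+W)\Pi\Pi_0\,(\Pi_0\Pi\Pi_0)^{-1/2}
\end{equation}
is analytic with norm $O(1)$. Its expansion is a universal linear combination of products
\[
\Pi_0Wf_1(H_0)Wf_2(H_0)\cdots W\Pi_0 .
\]
For Hermitian $W$, \eqref{eq:heff} is the restriction of $H_0+W$ to the range of $\Pi$, transported by the isometry $\Pi\Pi_0(\Pi_0\Pi\Pi_0)^{-1/2}$, and the other eigenvalues exceed half the gap. None of the constants depends on the dimension.

Large 1-body fields are harmless, thanks to the core of \cite{CN14}. Time reversal gives a short proof that covers every 2-local Hamiltonian.

\begin{claim}\label{cl:core}
Let $H$ be 2-local, with 2-body coefficients at most $J$ and 1-body coefficients at most $Jm$ for an integer $m$. Add $m$ core qubits. There is a 2-local Hamiltonian of strength $J$, block diagonal in the basis states of the core, whose block $\ket{0\cdots0}$ equals $H$. All other blocks lie at least $Jm$ above the ground energy of $H$.
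\end{claim}

\begin{proof}
Write $H=H_1+H_2$, where $H_1$ is the traceless 1-body part, and take
\[
H_2+H_1\otimes\frac1m\sum_iZ_i+\frac J2\sum_{i<i'}(\ii-Z_iZ_{i'})+\frac J2\sum_i(\ii-Z_i).
\]
With $l\ge1$ core qubits flipped, the last two sums contribute $Jl(m+1-l)\ge Jm$. The rest is a convex combination of $H_2+H_1$ and $H_2-H_1$. These have the same spectrum, because time reversal changes the sign of every single-qubit Pauli operator.
\end{proof}

\section{A new gadget with a single excitation}\label{sec:clock}

\noindent\emph{Parameters.} For an integer $r\ge2$ and $i=1,\dots,r$, set
\begin{equation}\label{eq:param}
\begin{gathered}
L=(k+1)(r+1),\qquad\kappa=132\,rL,\qquad\Delta=20(\kappa+2)/\eta^2,\\
\omega_i=r^2\Delta/i^2,\qquad\Gamma=64L\omega_1,\qquad t=L^2\Gamma .
\end{gathered}
\end{equation}
Thus $t=O(k^4r^7\eta^{-2})$. We choose $r=O(\log\frac{2k}{\epsilon\eta})$ such that $2^r\ge Ct^2/\epsilon$ for a large constant $C$.

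\medskip\noindent\emph{The graph.} Write $P_j=\sigma_{j,1}\cdots\sigma_{j,k}$, where the factors are identities or signed Pauli operators on distinct qubits. The graph has a \emph{hub} $0$ and one \emph{loop} for each triple $(j,i,s)$ with $j\le M$, $i\le r$ and $s=\pm1$. A loop is a path with sites $1,\dots,L$, both of whose ends are joined to the hub. Each edge $e$ has a label $\sigma_e$. For $q=1,\dots,k$, the edge from site $q(r+1)$ to the next site has label $\sigma_{j,q}$. All other labels are $\ii$. An edge with a nontrivial label is a \emph{port}.

Let $\mathsf h$ be the Hermitian matrix indexed by sites, with entries acting on the target qubits, given by $\mathsf h_{00}=\varphi$ and, on the loop $(j,i,s)$,
\[
\mathsf h_{v,v+1}=-t\sigma_{(v,v+1)},\qquad
\mathsf h_{vv}=t\deg v+\omega_i-E_j,\qquad
\mathsf h_{10}=\sqrt{w_{jis}},\qquad
\mathsf h_{L0}=-s\sqrt{w_{jis}} .
\]
Here $\deg v$ is the degree within the path. The numbers $E_j$, $w_{jis}$ and $\varphi$ are chosen below.

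\medskip\noindent\emph{The Hamiltonian.} We represent each site $v$ by a linear combination $a_v$ of the operators $\sigma^-$ of a set of \emph{clock qubits}. The coefficient vectors are orthonormal, and the hub is one qubit, $a_0=\sigma_0^-$. Let $\hat N$ count the excited clock qubits, and let $\hat N'=\hat N-\hat n_0$. For a port $e=(v,v+1)$ put $X_e=a_v^\dagger a_{v+1}+a_{v+1}^\dagger a_v$.

In Section~\ref{sec:weak} the ports will be imperfect, so we allow for an \emph{environment}. Its Hamiltonian $H_\env\ge0$ has a unique ground state $\ket\env$, of energy $0$, and a gap of at least $3t$. Each port has a Hermitian environment operator $Y_e$ that depends only on its label. We assume
\begin{equation}\label{eq:env}
\bra\env Y_e\ket\env=0,\qquad\pm\mathcal E\le\tfrac12H_\env+\hat N',\qquad\text{where}\quad\mathcal E=-t\sum_{\text{ports }e}\sigma_eX_eY_e .
\end{equation}
A trivial environment is allowed. The gadget Hamiltonian is
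\begin{equation}\label{eq:clock}
\Hc=\sum_{u,v}a_u^\dagger\mathsf h_{uv}a_v+\Delta\Big(\hat N-\sum_va_v^\dagger a_v\Big)+\frac\Delta4(1-\hat N)+H_\env+\mathcal E .
\end{equation}

\begin{claim}\label{cl:clock}
Let $V\ket\phi=\ket\phi\otimes a_0^\dagger\ket{0\cdots0}\otimes\ket\env$. One can choose $E_j$, $w_{jis}$ and $\varphi$ so that $\norm{\mathsf h}=O(t)$ and $\Hc$ satisfies both conditions of Claim~\ref{cl:schur}, with $\Delta'=\Delta/5$ and $\epsilon'=2^{1-r}$.
\end{claim}

The proof occupies the rest of this section. The states $\ket v=a_v^\dagger\ket{0\cdots0}$, tensored with the target and the environment, span an invariant subspace that contains the range of $V$. On it, $\Hc$ acts as $\mathsf h+H_\env+\mathcal E$.

\subsection{Each loop has a single low resonance.}

On each loop, change basis at site $v$ by the product of the labels that precede $v$. This removes the labels from the path. The block of the loop $(j,i,s)$ becomes $\mathsf K_j-E_j+\omega_i$, where
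\[
\mathsf K_j=t\mathsf L+H_\env-t\sum_{\text{ports }e\text{ of the loop}}X_eY_e
\]
does not act on the target, and $\mathsf L$ is the Laplacian of the path. The hub now couples to $\sqrt{w_{jis}}\,(\ket1-sP_j\ket L)$.

By \eqref{eq:env}, $\mathsf K_j\ge t\mathsf L+\frac12H_\env-1$. The gap of $\mathsf L$ is $4\sin^2\frac\pi{2L}\ge4/L^2$. So $t\mathsf L+\frac12H_\env$ has a gap of at least $4\Gamma$ above its ground state $\psi_0=L^{-1/2}\sum_v\ket{v,\env}$, and $\bra{\psi_0}\mathsf K_j\ket{\psi_0}=0$. We let $E_j\in[-1,0]$ be the lowest eigenvalue of $\mathsf K_j$. The next one is at least $4\Gamma-1$. With a suitable phase, the ground state $\psi$ obeys $\norm{\psi-\psi_0}^2\le1/(2\Gamma)\le1/(100L)$. Its amplitudes $\psi_1,\psi_L$ on $\ket{1,\env}$ and $\ket{L,\env}$ therefore give
\[
\rho_j:=|\psi_1|^2+|\psi_L|^2\le3/L,\qquad\rho_j':=2\,\mathrm{Re}\,\psi_1\bar\psi_L\ge1/L .
\]

Let $\mathsf R^{ji}_{uv}(z)=\bra u(\mathsf K_j-E_j+\omega_i-z)^{-1}\ket v$, an operator on the environment. The amplitudes for return and for transmission are
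\begin{align*}
A_{ji}(z)&=\bra\env\mathsf R^{ji}_{11}+\mathsf R^{ji}_{LL}\ket\env=\frac{\rho_j}{\omega_i-z}+A_{ji}^{\rm reg}(z),\\
T_{ji}(z)&=\bra\env\mathsf R^{ji}_{1L}+\mathsf R^{ji}_{L1}\ket\env=\frac{\rho_j'}{\omega_i-z}+T_{ji}^{\rm reg}(z).
\end{align*}
Both are real for real $z$. On $|z|\le\omega_1$ the regular parts are analytic and bounded by $2/\Gamma$, and their derivatives are bounded by $2/\Gamma^2$.

\subsection{The weights cancel $r$ orders of the error.}

For real numbers $|x_{ji}|\le33$ still to be found, set
\begin{equation}\label{eq:w}
w_{jis}=\frac{\gamma_j\omega_i\,(33+sx_{ji})}{2\rho_j'},\qquad\varphi=\sum_{j,i,s}w_{jis}A_{ji}(0),\qquad\text{so that}\quad\sum_{j,i,s}\frac{4w_{jis}}{\omega_i}\le\kappa .
\end{equation}
In particular $0\le\varphi\le\kappa$ and $\norm{\mathsf h}=O(t)$. Define
\[
B(z)=1+\sum_{j,i,s}w_{jis}\frac{A_{ji}(z)-A_{ji}(0)}z,\qquad
B_j(z)=\sum_ix_{ji}\frac{\omega_iT_{ji}(z)}{\rho_j'} .
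\]
Because of the sum over $s$, the function $B$ does not depend on the $x_{ji}$. Because each $A_{ji}$ is increasing, $B\ge1$ on $[-3,3]$. Our goal is to make every $B_j$ agree with $B$ to high order.

In the variable $\zeta=z/\omega_1$ we have
\[
B=1+\sum_i\frac{\beta_i}{1-i^2\zeta}+g_0(\zeta),\qquad
B_j=\sum_ix_{ji}\Big(\frac1{1-i^2\zeta}+g_{ji}(\zeta)\Big),
\]
where $0\le\beta_i\le99/\Delta\le1$. The functions $g$ are analytic on $|\zeta|\le1$. Since $\sum_i\omega_i\le2\omega_1$, they satisfy $\sup|g_0|\le\frac12$ and $\sum_i\sup|g_{ji}|\le4L\omega_1/\Gamma=\frac1{16}$. Fix $j$, write $x_{ji}=\beta_i+y_i$, and let $g^{[m]}$ denote the $m$-th Taylor coefficient. The first $r$ Taylor coefficients of $B_j$ and $B$ agree if
\begin{equation}\label{eq:vdm}
\sum_{i=1}^ry_i\big(i^{2m}+g_{ji}^{[m]}\big)=\delta_{m0}+g_0^{[m]}-\sum_{i=1}^r\beta_ig_{ji}^{[m]},\qquad m=0,\dots,r-1 .
\end{equation}
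Each right side is at most $2$ in absolute value. Row $i$ of the inverse of the Vandermonde matrix $(i^{2m})$ lists the coefficients of the Lagrange polynomial
\[
\prod_{l\ne i}\frac{x-l^2}{i^2-l^2}=\pm\frac{2\,(r!)^2}{(r-i)!\,(r+i)!}\prod_{l\ne i}\Big(1-\frac x{l^2}\Big).
\]
Their absolute values sum to at most $2\prod_{l\ge1}(1+l^{-2})=2\sinh(\pi)/\pi<8$. As operators on $\ell^\infty$, the inverse thus has norm at most $8$, and the matrix $(g_{ji}^{[m]})$ has norm at most $\frac1{16}$. So \eqref{eq:vdm} has a real solution with $|y_i|\le32$, and $|x_{ji}|\le33$ as required.

The difference $B_j-B$ is analytic and bounded by $68r$ on $|z|\le\Delta/2$, and it vanishes to order $r$ at $0$. By the Schwarz lemma,
\begin{equation}\label{eq:BjB}
|B_j(z)-B(z)|\le68r\,(6/\Delta)^r\le2^{-r}\qquad\text{for }|z|\le3 .
\end{equation}

\subsection{The construction satisfies the subspace condition.}

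If a block matrix $\mathsf m$ is positive semidefinite, so is $\sum a_u^\dagger\mathsf m_{uv}a_v$, for any operators $a_v$. One consequence is $\hat N'\ge\sum_{v\ne0}a_v^\dagger a_v$. Another is obtained from the matrix
\[
\mathsf h-\frac\Delta2\sum_{v\ne0}\ket v\bra v+\kappa\ket0\bra0 .
\]
Its loop blocks are at least $\omega_i/2$, and by \eqref{eq:w} its Schur complement at the hub is at least $\kappa-\sum4w_{jis}/\omega_i\ge0$. It is therefore positive semidefinite. So the first two terms of \eqref{eq:clock} add up to at least $\frac\Delta2\hat N'-\kappa\hat n_0$. The hub is a single qubit, so $\hat n_0\le1$. With \eqref{eq:env} we obtain, on the whole Hilbert space,
\begin{equation}\label{eq:coarse}
\Hc\ge\Big(\frac\Delta4-1\Big)\hat N'+\frac\Delta4(1-\hat n_0)+\frac12H_\env-\kappa\ \ge\ \frac\Delta5\Pi_+-\kappa .
\end{equation}
This is condition (i).

\subsection{The self-energy has the required form.}

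Let $|z|\le3$. Eliminating the loops leaves the Schur complement
\[
\mathsf S(z)=H_\env+\varphi-z-\sum_{j,i,s}w_{jis}\Big[\mathsf R^{ji}_{11}+\mathsf R^{ji}_{LL}-sP_j\big(\mathsf R^{ji}_{1L}+\mathsf R^{ji}_{L1}\big)\Big]
\]
on the target and the environment. The sum has norm at most $\kappa$. By the definitions of $B$ and $B_j$,
\[
\bra\env\mathsf S(z)\ket\env=\sum_j\gamma_jB_j(z)P_j-zB(z),
\]
which is within $2^{-r}$ of $B(z)(\Ht-z)$ by \eqref{eq:BjB}.

It remains to eliminate the excited states of the environment, with projector $\pi_+$. They can be excited only at the ports, which are $r$ steps from the ends of a loop. Let $v'\in\{1,L\}$ and $\phi_v=\pi_+\mathsf R^{ji}_{vv'}\ket\env$, with $\phi_0=0$. For $v\le r$, the resolvent equation reads
\[
(H_\env+\mathsf h_{vv}-z)\phi_v=t(\phi_{v-1}+\phi_{v+1}).
\]
The gap $3t$ gives $\norm{\phi_v}\le\frac13(\norm{\phi_{v-1}}+\norm{\phi_{v+1}})$, and induction gives $\norm{\phi_v}\le\frac12\norm{\phi_{v+1}}$. Hence $\norm{\phi_1}\le2^{-r}\cdot2/\omega_i$, and the same holds at the other end. By \eqref{eq:w}, both off-diagonal blocks of $\mathsf S(z)$ with respect to $\pi_+$ have norm at most $2\kappa\,2^{-r}$. The Hermitian part of the excited block is at least $3t-3-\kappa\ge1$. So $\Sigma_-(z)-z$ differs from $\bra\env\mathsf S(z)\ket\env$ by at most $4\kappa^24^{-r}\le2^{-r}$. This is condition (ii), and Claim~\ref{cl:clock} is proved. \hfill$\Box$

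\section{Reducing strong couplings to weak ones}\label{sec:weak}

We now prove Theorem~\ref{th:explicit}. Represent the two sites of a port $e=(v,v+1)$ by two qubits $e_\pm$, with
\[
a_v=\frac{\sigma^-_{e_+}+\sigma^-_{e_-}}{\sqrt2},\qquad a_{v+1}=\frac{\sigma^-_{e_+}-\sigma^-_{e_-}}{\sqrt2},\qquad\text{so that}\quad X_e=\hat n_{e_+}-\hat n_{e_-} .
\]
The port term $-t\sigma_eX_e$ is then 2-local. The two sites have equal diagonal entries, so their on-site terms add up to a 1-body term. Give every other loop site $m$ qubits of its own, with $a_v=m^{-1/2}\sum\sigma^-$. Apart from the port terms, every 2-body clock term involves such a site and has coefficient $O(t/\sqrt m)$. This is at most $J$ for some $m=O(t^2/J^2)$.

\begin{remark}
With $m=1$ and no environment, $\Hc$ is already a reduction from $k$-body to 2-body interactions. It has $O(Mkr^2)$ ancillas and strength $O(\Lambda k^4r^7\eta^{-2})$, where $r=O(\log\frac{2k\Lambda}{\epsilon\eta})$.
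\end{remark}

To weaken the port terms, attach to a target qubit three groups of $R$ mediators, one for each axis $\alpha\in\{x,y,z\}$. Let $q_\alpha=R^{-1/2}\sum X$, summed over group $\alpha$, and let
\begin{equation}\label{eq:dressed}
h=\Omega\sum_\alpha(\hat n_\alpha+\theta\,\sigma^\alpha q_\alpha)-\text{const},
\end{equation}
where the constant makes the ground energy zero.

\begin{claim}\label{cl:dressed}
Let $0<\theta\le c$. There is a unitary $\mathsf W$ that fixes all states $\ket\phi\ket{0\cdots0}$ and satisfies
\[
\mathsf W^\dagger h\mathsf W=\ii\otimes h',\qquad\mathsf W^\dagger q_\alpha\mathsf W=f_\alpha\,\sigma^\alpha\otimes(\ii+Y_\alpha),\qquad|f_\alpha|\ge\theta .
\]
The operator $h'$ has a gap of at least $\Omega/2$ above a unique ground state. This state is within $O(\theta)$ of $\ket{0\cdots0}$, and $Y_\alpha$ has mean zero in it. For $\psi$ orthogonal to it, $\norm{Y_\alpha\psi}^2\le C\bra\psi h'\ket\psi/(\theta^2\Omega)$.
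\end{claim}

\begin{proof}
Take $\mathsf W=X^{\hat n_x}Y^{\hat n_y}Z^{\hat n_z}$, with the Pauli matrices acting on the target qubit. Conjugation sends $\sigma^\alpha$ to $\sigma^\alpha s_\alpha$ and $q_\alpha$ to $\sigma^\alpha q_\alpha s_\alpha'$. Here $s_\alpha,s_\alpha'$ are signs that depend only on the occupations of the other two groups and equal $1$ on $\ket{0\cdots0}$. Thus $h'/\Omega=\sum_\alpha(\hat n_\alpha+\theta q_\alpha s_\alpha s_\alpha')-\text{const}$ acts on the mediators alone.

Write $q_\alpha=a+a^\dagger$ with $a=R^{-1/2}\sum\sigma^-$. From $a^\dagger a\le\hat n_\alpha$ and $[a,a^\dagger]\le1$ we get $q_\alpha^2\le4\hat n_\alpha+2$. So perturbation theory in $\theta$ applies uniformly in $R$, which gives the gap and the ground state. If we add a source $xq_\alpha s_\alpha'$ to $h'/\Omega$, the second-order energy is $-(\theta+x)^2-2\theta^2$. The mean of $q_\alpha s_\alpha'$ is therefore $f_\alpha=-2\theta+O(\theta^2)$. Put $Y_\alpha=q_\alpha s_\alpha'/f_\alpha-1$. Then $Y_\alpha^2\le C\theta^{-2}(1+h'/\Omega)$, and the gap gives the last statement.
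\end{proof}

We attach \eqref{eq:dressed} to each target qubit $a$, with
\[
\Omega_a=C_0\,rp_at^2/\theta^2,\qquad R_a=\lceil(\theta\Omega_a/J)^2\rceil,
\]
for a large constant $C_0$. In each port term we replace $\sigma_a^\alpha$ by $q_{a\alpha}/f_{a\alpha}$. The new 2-body coefficients are at most $\theta\Omega_a/\sqrt{R_a}\le J$. After conjugation by $\bigotimes_a\mathsf W_a$, the Hamiltonian has exactly the form \eqref{eq:clock}, with $H_\env=\sum_ah_a'$.

Let us check \eqref{eq:env}. Let $e$ be a port on qubit $a$, and let $\pi_a$ project onto the excited states of $h_a'$. Since $Y_e$ has mean zero, $Y_e=\pi_aY_e+(\ii-\pi_a)Y_e\pi_a$. For any state $\psi$,
\[
t\,|\bra\psi\sigma_eX_eY_e\ket\psi|\le2t\norm{X_e\psi}\,\norm{Y_e\pi_a\psi}\le\langle\hat n_{e_+}+\hat n_{e_-}\rangle+\frac{Ct^2}{\theta^2\Omega_a}\langle h_a'\rangle .
\]
Qubit $a$ has $2rp_a$ ports. Summing over all ports gives \eqref{eq:env} when $C_0$ is large.

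Claims~\ref{cl:clock} and~\ref{cl:schur} now give (G1). A core of $O(\max_a\Omega_a/J)$ qubits removes the large fields, by Claim~\ref{cl:core}. Since $\sum_ap_a^2\le kMp$, the number of ancillas is
\[
O\Big(rMLm+\sum_aR_a+\max_a\Omega_a/J\Big)=O\big(kMp\,r^2t^4\theta^{-2}J^{-2}\big).
\]
For (G1) alone, take $\eta=1$ and $\theta$ constant. For (G2), note that the product state $\ket\env$ is within $O(\theta\sqrt n)$ of $\ket{0\cdots0}$. Use $\eta/2$ in \eqref{eq:param}, take $\theta=c\eta/\sqrt n$, and exchange the names of the two states of the hub.

Finally, the coefficients are determined by the operators $h_a'$ and $\mathsf K_j$ and by the linear systems \eqref{eq:vdm}. Only permutation-symmetric mediator states on the support of $P_j$ enter, so the matrices have dimension at most $L\max_a(R_a+1)^{3k}$. All relevant gaps exceed $1$. For fixed $k$, the coefficients can thus be computed in polynomial time to any polynomial number of bits. This proves Theorem~\ref{th:explicit}. \hfill$\Box$

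\section{A gadget with squeezed mediators}\label{sec:squeeze}

In a product state, a sum of $R$ spins fluctuates by $\sqrt R$. This is the origin of the exponent $2$. We now build a gapped, weakly coupled system whose collective spin fluctuates by $R^{2/3}$.

\subsection{The squeezed mediator is gapped.}

Take two groups of $R$ qubits, with $a_i=R^{-1/2}\sum\sigma^-$ and occupation $\hat n_i$ in group $i$. Let $\lambda=R^{1/6}$, $\mu=\sqrt{\lambda^2-1}$, and
\[
b_1=\lambda a_1-\mu a_2^\dagger,\qquad b_2=\lambda a_2-\mu a_1^\dagger,\qquad F=b_1+b_2^\dagger=(\lambda-\mu)(a_1+a_2^\dagger),\qquad G=F+F^\dagger .
\]
The mediator Hamiltonian is
\[
h_{\rm med}=b_1^\dagger b_1+b_2^\dagger b_2+\frac{\lambda^2}R(\hat n_1+\hat n_2)+\frac1R\sum_{\text{pairs within a group}}(\ii-\mathrm{SWAP}).
\]
It conserves the charge $Q=\hat n_1-\hat n_2$, and $F$ lowers $Q$ by one. Since $\lambda-\mu\le1/\lambda$, \emph{all non-identity Pauli coefficients of $h_{\rm med}$ and $F$ are $O(R^{-2/3})$.}

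\begin{claim}\label{cl:med}
For $R\ge C$, the mediator has a unique ground state $\psi$, with $Q=0$ and energy $e_0\le2R^{-1/3}$. All other eigenvalues are at least $\frac15$. Moreover,
\[
F^\dagger F+FF^\dagger\le C(h_{\rm med}+1),\qquad\chi:=\bra\psi G(h_{\rm med}-e_0)^{-1}G\ket\psi\ge c .
\]
\end{claim}

\begin{proof}
The swap term is at least $1$ unless both groups are symmetric. So consider the symmetric states $\ket{l_1,l_2}$, on which $a\ket l=c_l\ket{l-1}$ with $c_l^2=l(R+1-l)/R$. Direct substitution gives
\[
b_1^\dagger b_1-b_2^\dagger b_2=Q\Big(1-\frac{\hat n_1+\hat n_2}R+\frac{\lambda^2+\mu^2}R\Big).
\]
For $Q\ne0$ we have $b_1^\dagger b_1+b_2^\dagger b_2\ge(b_1^\dagger b_1-b_2^\dagger b_2)/Q$, and hence $h_{\rm med}\ge1$.

The operator $b_1$ maps the sector $Q=0$, of dimension $R+1$, to the sector $Q=-1$, of dimension $R$. For $\phi=\sum_{l=1}^R\phi_l\ket{l-1,l}$, put $f_l=c_l\phi_l$ and $f_0=f_{R+1}=0$. Then
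\[
\norm{b_1^\dagger\phi}^2=\sum_{l=0}^R|\lambda f_l-\mu f_{l+1}|^2=(\lambda-\mu)^2\sum_l|f_l|^2+\lambda\mu\sum_l|f_l-f_{l+1}|^2 .
\]
Hardy's inequality says that $\sum|f_l-f_{l-1}|^2\ge\frac14\sum|f_l|^2/l^2$ when $f_0=0$. We apply it from both ends and average. Since $l^{-2}+(R+1-l)^{-2}\ge\frac12c_l^{-4}$, the last sum is at least $\frac1{16}\sum|f_l|^2c_l^{-4}$. The inequality of arithmetic and geometric means, with $\lambda^2-\mu^2=1$, gives
\[
\norm{b_1^\dagger\phi}^2\ge\frac{\sqrt{\lambda\mu}}{2(\lambda+\mu)}\norm\phi^2\ge\frac15\norm\phi^2 .
\]
So $b_1^\dagger b_1$, and hence $h_{\rm med}$, has at most one eigenvalue below $\frac15$ in the sector $Q=0$. Both $b_i$ annihilate the state proportional to $\sum_l(\mu/\lambda)^l\ket{l,l}$, in which $\langle\hat n_i\rangle\le\mu^2$. Therefore $e_0\le2\lambda^2\mu^2/R\le2R^{-1/3}$.

On the whole space, $\pm([b_i,b_i^\dagger]-1)\le2\lambda^2(\hat n_1+\hat n_2)/R\le2h_{\rm med}$. This gives the bound on $F$. It also gives
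\[
\norm{G\psi}\ge\norm{F^\dagger\psi}\ge\norm{b_1^\dagger\psi}-\norm{b_2\psi}\ge\sqrt{1-2e_0}-\sqrt{e_0}\ge\tfrac12 .
\]
Each of the $O(R^2)$ Pauli terms of $h_{\rm med}$ contributes $O(R^{-2})$ to the norm of $[G,[h_{\rm med},G]]$. Hence $\bra\psi G(h_{\rm med}-e_0)G\ket\psi=O(1)$. As $G\psi\perp\psi$, the Cauchy--Schwarz inequality gives $\chi\ge\norm{G\psi}^4/O(1)\ge c$.
\end{proof}

\subsection{A cell of three mediators generates a 3-body term.}

A \emph{cell} consists of three mediators, with operators $F_i,G_i,Q_i$, and two qubits labeled $\pm$. Up to a constant that makes its ground energy zero, its Hamiltonian is
\[
h_{\rm cell}=\sum_{i=1}^3h_{\rm med}^{(i)}+\hat n_++\hat n_-+\Big[\theta_1(\sigma_+^++\sigma_-^+)F_1+\theta_2(\sigma_+^+-\sigma_-^+)F_2+\text{h.c.}\Big]+\theta_3(\hat n_+-\hat n_-)G_3 .
\]
All $\theta_i$ equal a small absolute constant $\theta$. By Claim~\ref{cl:med}, the cell has a unique ground state and a constant gap, and the operators $F_i(h_{\rm cell}+1)^{-1}$ and $F_i^\dagger(h_{\rm cell}+1)^{-1}$ have norm $O(1)$.

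The cell has two commuting symmetries. The first is the \emph{charge} $Q_1+Q_2+\hat n_++\hat n_-$, which $F_1$ and $F_2$ lower and $G_3$ preserves. The second is the \emph{parity} $\mathrm{SWAP}_{+-}(-1)^{Q_2+Q_3}$, which $F_2$ and $G_3$ flip and $F_1$ preserves.

\begin{claim}\label{cl:cell}
Add sources $(\alpha_1F_1+\alpha_2F_2+\text{h.c.})+\alpha_3G_3$ to the cell. Let $\tau$ be the coefficient of $\alpha_1\bar\alpha_2\alpha_3$ in the ground energy. Then $c\le|\tau|\le C$.
\end{claim}

\begin{proof}
The energy is analytic in the sources and the $\theta_i$, uniformly in $R$. If some $\theta_i=0$, mediator $i$ decouples and $\tau=0$. Hence $\tau=\theta_1\theta_2\theta_3(\tau_0+O(\theta))$. To find $\tau_0$, include the sources in the unperturbed Hamiltonian. At order $\theta_1\theta_2\theta_3$ each mediator is acted on once, so its operator can be replaced by its mean. To first order in the sources, these means are $\langle F_i\rangle=-\chi\bar\alpha_i$ for $i=1,2$, and $\langle G_3\rangle=-2\chi\alpha_3$. The third-order energy of the qubits $\pm$ is then
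\[
-2\theta_3\chi^3\alpha_3\big(|\theta_1\alpha_1+\theta_2\alpha_2|^2-|\theta_1\alpha_1-\theta_2\alpha_2|^2\big).
\]
So $\tau_0=-4\chi^3$, and the claim follows from Claim~\ref{cl:med}.
\end{proof}

\subsection{The higher orders can be canceled.}

We now prove Theorem~\ref{th:optimal}. Start from $\Hc$ with a trivial environment, one qubit per site, and $\eta/4$ in place of $\eta$. We will generate its hopping terms with cells. Doing this only to leading order would cost $\poly(\epsilon^{-1})$. However, the graph has no short cycles, and this forces all higher-order terms, up to an exponentially small remainder, into a small family that further cells can cancel.

A \emph{link} $\ell=(u,v)$ is a pair of sites at distance $1\le d_\ell\le r$, taken in one fixed orientation. The number $K$ of links is at most $(2rML+1)^2$ and at least the number of sites. The girth exceeds $2r$, so each link has a unique shortest path. This path contains at most one port. Let $\sigma_\ell$ be the label of that port, or $\ii$ if there is none.

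A \emph{pattern} is a Hermitian matrix $\mathsf a$ with real scalars $\mathsf a_u$ on the diagonal, entries $\mathsf a_{uv}=\mathsf a_\ell\sigma_\ell$ with $\mathsf a_\ell\in\mathbb C$ on links, and zeros for all other pairs of sites. Put
\[
|\mathsf a|=\max_{u,\ell}\big\{|\mathsf a_u|,\ 2^{d_\ell}|\mathsf a_\ell|\big\},\qquad\hat{\mathsf a}=\sum_{u,v}\sigma_u^+\mathsf a_{uv}\sigma_v^-,\qquad\text{so that}\quad\norm{\hat{\mathsf a}}\le2K|\mathsf a| .
\]
Then $\Hc=\frac\Delta4+\hat{\mathsf a}^{(0)}$ for the pattern $\mathsf a^{(0)}=\mathsf h-\frac\Delta4$, and $t\le|\mathsf a^{(0)}|\le Ct$.

Give each link its own cell, and let
\begin{align*}
\tilde H&=\Omega\Big(\sum_\ell h_{\rm cell}^{(\ell)}+\delta\sum_\ell W_\ell+\delta^2\Phi\Big),\\
W_\ell&=\sigma_u^+F_1+\sigma_u^-F_1^\dagger+\bar y_\ell\,\sigma_v^+F_2+y_\ell\,\sigma_v^-F_2^\dagger+\sigma_\ell G_3 .
\end{align*}
Here $\Phi$ is a real affine function of the clock occupations $\hat n_u$. This Hamiltonian is 2-local. We fix its scales by
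\[
\delta=\frac{c_0}{tK^5},\qquad\Omega\delta^3|\tau|=|\mathsf a^{(0)}|+1,
\]
with $c_0$ a small constant. Let $\He$ be $\Omega$ times the operator \eqref{eq:heff} for $H_0=\sum h_{\rm cell}^{(\ell)}$. It acts on the target and the clock.

\medskip\noindent\emph{The low orders.} A product in the expansion of $\He$ vanishes unless it restores the charge and the parity of every cell. In particular, $\He$ commutes with $\hat N$, and there is no term of order $\delta$. At order $\delta^2$, a summand of $W_\ell$ can pair only with its adjoint. This gives $\Omega\delta^2(\Phi+\Phi')$, where $\Phi'$ is affine in the $\hat n_u$ and has norm $O(K)$ when all $|y_\ell|\le1$. At order $\delta^3$, the only possibilities are $G_3$ together with $F_1,F_2^\dagger$, or with $F_1^\dagger,F_2$, all in one cell. The accompanying operators act on different qubits and behave like the sources in Claim~\ref{cl:cell}. So this order equals $\Omega\delta^3\sum_\ell\tau y_\ell\,\sigma_\ell\sigma_u^+\sigma_v^-+\text{h.c.}$

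Let $\mathsf e$ be any pattern with $|\mathsf e|\le1/K$, and let $\mathsf a=\mathsf a^{(0)}+\mathsf e$. Choose $y$ and $\Phi$ by
\[
\Omega\delta^3\tau y_\ell=\mathsf a_\ell,\qquad\Omega\delta^2(\Phi+\Phi')=\frac\Delta4+\sum_u\mathsf a_u\hat n_u .
\]
Then $|y_\ell|\le2^{-d_\ell}$ and $\norm\Phi=O(K)$. We obtain
\begin{equation}\label{eq:rem}
\He=\Hc+\hat{\mathsf e}+\mathcal R,
\end{equation}
where $\mathcal R$ collects the orders $\delta^4$ and higher.

\medskip\noindent\emph{The size of the remainder.} Keeping $\Phi$ fixed, multiply each $y_\ell$ and each $\bar y_\ell$ by $\xi^{d_\ell}$, for a complex variable $\xi$. The operator \eqref{eq:heff} is analytic and $O(1)$ for $|\xi|\le2$ and complex $|\delta|\le c/K$. Let $\mathcal R_m$ be the coefficient of $\xi^m$ in the remainder. It is Hermitian, $\mathcal R=\sum_{m\ge0}\mathcal R_m$, and Cauchy's estimates give
\begin{equation}\label{eq:Rm}
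\norm{\mathcal R_m}\le C\,2^{-m}\Omega(K\delta)^4\le\frac{2^{-m}}{2K}
\end{equation}
when $c_0$ is small enough.

\begin{claim}\label{cl:select}
For $m\le r$, the restriction of $\mathcal R_m$ to $\hat N=1$ is a pattern that vanishes on all links with $d_\ell>m$.
\end{claim}

\begin{proof}
Consider a nonzero product that contributes to $\mathcal R_m$ and takes the excitation from $v_0$ to $u_0$. For $\ell=(u,v)$, let $\iota_\ell$ be the number of its factors $y_\ell\sigma_v^-F_2^\dagger$ minus the number of its factors $\bar y_\ell\sigma_v^+F_2$. Then $\sum_\ell|\iota_\ell|d_\ell\le m$. Since the charge of the cell is restored, the factors from $W_\ell$ move a net number $\iota_\ell$ of excitations from $v$ to $u$. Since its parity is restored, the number of factors $\sigma_\ell G_3$ is congruent to $\iota_\ell$ modulo $2$.

Route $\iota_\ell$ units of flow along the shortest path of each link. The total $I$ is a unit flow from $v_0$ to $u_0$, or a circulation if $u_0=v_0$, and it uses at most $m$ edges. So $u_0$ and $v_0$ are within distance $m$. Subtracting the shortest path between them leaves a circulation on at most $2r$ edges. These edges contain no cycle, so the circulation is zero, and $I$ is the shortest path. The product therefore acts on the target as a scalar multiple of
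\[
\prod_\ell\sigma_\ell^{\iota_\ell}\ \propto\ \prod_e\sigma_e^{I_e}\ =\ \sigma_{(u_0,v_0)},
\]
where the last operator is $\ii$ if $u_0=v_0$.
\end{proof}

\noindent\emph{The fixed point.} Let $\mathsf f(\mathsf e)$ be the restriction of $\sum_{m\le r}\mathcal R_m$ to $\hat N=1$. By Claim~\ref{cl:select} and \eqref{eq:Rm}, it is a pattern with $|\mathsf f(\mathsf e)|\le1/K$. So $\mathsf e\mapsto-\mathsf f(\mathsf e)$ is a continuous map of a compact convex set to itself. By Brouwer's theorem it has a fixed point, and we use this $\mathsf e$. By \eqref{eq:rem} and \eqref{eq:Rm},
\[
\norm{\He-\Hc}\le3\ \text{ on the whole space},\qquad\norm{\He-\Hc}\le2^{-r}\ \text{ on }\hat N=1 .
\]
The first bound shows that $\He$ satisfies condition (i) of Claim~\ref{cl:schur}, with $\kappa+3$ and $\eta/2$. The second shows that its self-energy differs from that of $\Hc$ by $O(t^22^{-r})$. By our choice of $r$, condition (ii) holds with $6\epsilon'\le\epsilon$. The isometry that relates $\He$ to $\tilde H$ is within $O(K\delta)\le\eta/2$ of appending the ground states of the cells, and the remaining eigenvalues of $\tilde H$ are at least $c\,\Omega\ge2$. So $\tilde H$ satisfies (G1) and (G2).

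Nothing so far depended on the value of $R\ge C$. Every 2-body coefficient of $\tilde H$ is $O(\Omega R^{-2/3})$, which is at most $J$ for some $R=O((\Omega/J)^{3/2})$. The 1-body coefficients are $O(\Omega)$, and Claim~\ref{cl:core} removes them with $O(\Omega/J)$ core qubits. Hence $N=O(K(\Omega/J)^{3/2})$, where $\Omega=O(t^4K^{15})$ does not depend on $J$. This proves Theorem~\ref{th:optimal}. \hfill$\Box$

\section{The blowup of the degree is necessary}\label{sec:lower}

\begin{claim}[the first bound is adapted from \cite{KK24}]\label{cl:pure}
Let a 2-local Hamiltonian $H$ of strength $J$ and degree $D$ have a unique ground state $\psi$ and gap $g$. Let $\nu$ be the mean number of qubits in $\ket1$. The Bloch vector $\vec b$ of any qubit obeys
\[
1-|\vec b|^2\le C\min\Big\{\frac{J^3D^2}{g^3},\ \frac{J^2D(1+\nu)}{g^2}\Big\}.
\]
\end{claim}

\begin{proof}
Write $H=\sum_\alpha\sigma^\alpha F_\alpha+H'$, where $\sigma^\alpha$ acts on the chosen qubit and $F_\alpha,H'$ do not. Let $\sigma$ be the Pauli operator along the vector $\langle\vec F\rangle$, or along any axis if this vector is zero. Then $[H,\sigma]=\sum_\alpha[\sigma^\alpha,\sigma](F_\alpha-\langle F_\alpha\rangle)$, so
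\[
1-|\vec b|^2\le\mathrm{Var}(\sigma)\le g^{-2}\norm{[H,\sigma]\psi}^2\le36\,g^{-2}\max_\alpha\mathrm{Var}(F_\alpha).
\]
Up to a constant, $F_\alpha$ is a sum of at most $D$ single-qubit Pauli terms with coefficients at most $J$. At most $D^2$ terms of $H$ fail to commute with it, and each contributes $O(J^3)$ to the double commutator. Thus
\[
g\,\mathrm{Var}(F_\alpha)\le\tfrac12\langle[F_\alpha,[H,F_\alpha]]\rangle=O(J^3D^2),
\]
which gives the first bound. For the second, write $F_\alpha=\text{const}+\sum_w(x_w\sigma_w^-+\bar x_w\sigma_w^++z_w\hat n_w)$, where $\sum|x_w|^2+\sum z_w^2=O(J^2D)$. By Cauchy--Schwarz, $\norm{\sum x_w\sigma_w^-\psi}^2$ and $\norm{\sum z_w\hat n_w\psi}^2$ are $O(J^2D\nu)$. By the commutation relation, $\norm{\sum\bar x_w\sigma_w^+\psi}^2$ exceeds the first of these by at most $\sum|x_w|^2$. So $\mathrm{Var}(F_\alpha)=O(J^2D(1+\nu))$.
\end{proof}

The target in Theorem~\ref{th:lower} has gap $\Lambda$, and its ground state is a Bell state. By (G1), the gadget has a unique ground state and a gap of at least $4\Lambda/5$. The ground state of $U^\dagger\tilde HU$ is within trace distance $\epsilon/(\Lambda-\epsilon)\le\frac19$ of the Bell state. By (G2), a target qubit then has $|\vec b|\le2(\frac19+\frac1{10})<\frac12$. Claim~\ref{cl:pure} gives both bounds on the degree, which proves Theorem~\ref{th:lower}. \hfill$\Box$

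\end{document}
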